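# Rewriting in linear size: Completeness for quantum circuits without exponential normal forms

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that any two equivalent Clifford+T circuits of size $n$ can be rewritten into one another, using a fixed finite set of equations, through circuits of size $O(n)$. Every circuit along the way is an ordinary quantum circuit whose ancillae are returned to $|0\rangle$. Earlier completeness proofs for universal gate sets pass through exponentially large circuits. To obtain the bound, we adjoin a bounded number of units and counits, so that short sums of circuits can be formed, and evaluate the sum over paths one path at a time. We then give each nonunitary gate a history and remove the resulting scalar by amplitude amplification, showing that amplification sends local rewrites to sequences of local rewrites. The linear bound also holds for circuits with arbitrary phases, and for the Clifford+T ZX-calculus with its existing axioms.

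## 1 Introduction

This paper determines, up to a constant factor, how large a quantum circuit with ancillae must become while it is rewritten into an equivalent one. We prove that a finite set of equations connects any two equivalent Clifford+T circuits of size at most $n$ through circuits of size $O(n)$, in $2^{O(n)}$ steps. The constants do not depend on the number of qubits. In particular, a smallest equivalent circuit can always be reached by local rewrites without exceeding a constant multiple of the starting size. The number of steps cannot be made polynomial unless $\mathsf{NP}=\mathsf{coNP}$, since circuit equivalence is $\mathsf{coNP}$-hard.

Complete equational theories are known for circuits with arbitrary phases [12], with and without ancillae [10, 11]. They are also known for real-Clifford+CH circuits [9], two-qubit Clifford+T circuits [7], reversible circuits [14] and the Clifford+T ZX-calculus [18]. On $N$ wires, these proofs use an encoding on $2^N$ modes or levels, or a normal form recording the whole matrix or permutation. The intermediate objects are therefore exponentially large in general. Whether this growth is unavoidable appears to have been open: we know of no earlier polynomial bound for a universal quantum gate set, or for a universal fragment of the ZX-calculus. The corresponding quantity for group presentations is Gromov's filling length [17]. The nearest classical result we know is the linear space bound for Frege proofs [1], which also works through cases one at a time.

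Our method adapts Comfort's construction of the ZX&-calculus [13]. There, Toffoli circuits are completed by the unit $\sqrt2|+\rangle$ and counit $\sqrt2\langle+|$, which makes sums available. Irreversible maps are represented by reversible maps with a history, following Bennett [4] and Giles [15], and the reversible category embeds faithfully in its completion. We prove a quantum version of this faithfulness which keeps track of size.

We borrow three further ideas: linear combinations of unitaries [8], oblivious amplitude amplification [6], and the depth-first summation of paths behind $\mathsf{BQP}\subseteq\mathsf{PSPACE}$ [5]. The new ingredients are that amplification can be applied to a whole derivation (Proposition 3.4), and that the stack of the depth-first search fits in a circuit of linear size with only a constant loss of amplitude (Lemma 4.1). We make no attempt to obtain a short list of equations or a small constant.

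Only basic facts about props and quantum circuits are needed. Section 2 reviews circuits with ancillae and translates them into words. Section 3 introduces sums of words and shows how to eliminate them. Section 4 constructs the derivations and proves the main theorem. The longer proofs are in the appendices.

## 2 Circuits and words

Put $\omega=e^{i\pi/4}$ and $\mathbb D=\mathbb Z[\frac12,\omega]$. Products are written in matrix order, so the rightmost factor acts first.

**Definition 2.1.** A **circuit** $C:a\to b$ is a morphism of the free prop on the gates $H$, $T$, $\mathrm{CNOT}$, the **initialisation** $|0\rangle:0\to1$ and the **release** $\langle0|:1\to0$. It has a matrix $[\![C]\!]$ over $\mathbb D$. Its **size** is $a+b$ plus the number of generators in it.

An equation $l=r$ is **true** if $[\![l]\!]=[\![r]\!]$. A **rewrite** by this equation replaces $B(l\otimes1)A$ by $B(r\otimes1)A$, or conversely. A **derivation** is a sequence of rewrites, and its size is that of its largest circuit.

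**Definition 2.2** (cf. [11])**.** A circuit is **clean** if its matrix is an isometry.

A release strictly decreases the norm unless its wire is in the state $|0\rangle$, and the other generators preserve the norm. So a circuit is clean exactly when, on every input, each released wire is in the state $|0\rangle$. Such a circuit runs without postselection. Rewriting by true equations preserves cleanness.

The main theorem relies on one external result.

**Theorem 2.3** [16]**.** *Every $2^p\times2^p$ unitary matrix over $\mathbb D$ is the matrix of a circuit.*

Call a square matrix on $p\ge0$ qubits an **operator** if it is the matrix of a circuit. Given a register and a set $I$ of its basis states, with projector $p_I$, write
$$\Lambda_I(g)=p_I\otimes g+(1-p_I)\otimes1 .$$

**Lemma 2.4.**

1. *A square matrix $g$ is an operator if and only if $g=\langle0\cdots0|\,\hat g\,|0\cdots0\rangle$ for a unitary $\hat g$ over $\mathbb D$ with some additional wires.*
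2. *The matrices $0$ and $\omega^j|u\rangle\langle v|$, for basis states $u,v$, are operators. Operators are closed under products, tensor products, $\Lambda_I$ and averages $\frac12(g+g')$.*
3. *For every operator $g$ and automorphism $\sigma$ of $\mathbb Q(\omega)$, we have $\|\sigma(g)\|\le1$.*
4. *Every $2^b\times2^a$ matrix over $\mathbb D$ is $2^e[\![C]\!]$ for some $e\geq 0$ and some circuit $C$.*

*Proof.* For (1), slide the initialisations to the start and the releases to the end. The converse follows from Theorem 2.3.

For (2), matrix units and $0$ are built from $|0\rangle$, $\langle0|$ and unitaries. The matrix $\Lambda_I(g)$ is a block of $\Lambda_I(\hat g)$, and the average is $\langle0|H\Lambda_0(g)\Lambda_1(g')H|0\rangle$.

For (3), $\sigma$ commutes with complex conjugation, so $\sigma(\hat g)$ is unitary.

For (4), pad the matrix with zeros to make it square. It is then a power of $\frac12$ times a sum of matrices $\omega^j|u\rangle\langle v|$. Average these together with enough zeros, and remove the padding by initialising or releasing wires. ∎

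We call $\hat g$ a **dilation** of $g$, and its additional wires the **history** of $g$. It is convenient to do the rewriting on a fixed set of wires.

**Definition 2.5.** A **letter** is an operator placed on a tuple of distinct wires. Scalars are letters on no wires. A **word** is a formal product of letters, and it is **unitary** if all its letters are. We write $\pi_f$ for the letter $|0\rangle\langle0|$ on the wire $f$, and $\Pi_S$ for the word $\prod_{f\in S}\pi_f$.

A **step** replaces a subword of bounded length by another word of bounded length with the same matrix. The following steps are called **clean**:

- exchanging two adjacent letters on disjoint wires, and $\pi_f\pi_f=\pi_f$;
- steps $u\Pi_S=u'\Pi_S$ and $\Pi_Su=\Pi_Su'$, where $u,u'$ are unitary words and $S$ may be empty.

We write $w\approx w'$ if $w$ can be turned into $w'$ in $2^{O(n)}$ steps, through words of length $O(n)$ on $O(n)$ wires.

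Throughout, $n$ is the size of the instance. "Bounded" and $O(\cdot)$ refer to constants independent of the instance, and each construction takes its operators from a finite set independent of the instance. When a lemma converts one derivation into another, the new constants and the new finite set depend only on the old ones. A chain of $2^{O(n)}$ instances of $\approx$ with common constants is again an instance of $\approx$.

To return to circuits, choose a circuit for each operator. For $H$, $T$ and $\mathrm{CNOT}$ take the gate itself, and for $\pi$ take a release followed by an initialisation. For fixed $a,b$, let $\lceil w\rceil:a\to b$ be obtained by substituting these circuits in $w$, initialising all but the first $a$ wires, and releasing all but the first $b$.

**Lemma 2.6.**

1. *Let $C,C':a\to b$ have size at most $n$. There are words $U,U'$ in $H,T,\mathrm{CNOT}$, of length $O(n)$ on the same $N=O(n)$ wires, such that $C$ and $C'$ rewrite to $\lceil U\rceil$ and $\lceil U'\rceil$ in size $O(n)$. Only $\langle0|0\rangle=1$ and the expression of a swap by three CNOTs are used.*
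2. *If $w\approx w'$, then $\lceil w\rceil$ rewrites to $\lceil w'\rceil$ in size $O(n)$ and $2^{O(n)}$ rewrites, using a fixed finite set of true equations. If all steps are clean, each of these equations denotes an isometry or the adjoint of one.*

*Proof.* For (1), slide initialisations to the start and releases to the end, and equalise the numbers of wires using $\langle0|0\rangle=1$. The remaining wire permutation is a product of at most $N$ swaps, which we replace by CNOTs.

For (2), there are finitely many steps up to renaming wires, and each gives a true equation between circuits. An exchange of disjoint letters holds in any prop, and $\pi\pi=\pi$ follows from $\langle0|0\rangle=1$. The step $u\Pi_S=u'\Pi_S$ follows from the equation of isometries $u|0\cdots0\rangle_S=u'|0\cdots0\rangle_S$. The remaining case is its adjoint. ∎

The equation $\langle0|0\rangle=1$ also lets us add unused wires to $\lceil w\rceil$, and insert or delete a letter $\pi$ next to an initialisation or release.

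## 3 Units, counits and histories

The unit $|0\rangle+|1\rangle$ and its adjoint turn a pair of oppositely controlled circuits into their sum. They are not contractions, so a circuit can only imitate each of them at the cost of a factor $1/\sqrt2$. We therefore allow only boundedly many at any moment.

**Definition 3.1.** A **sum** is a finite unordered list of words, called its terms. Terms containing the scalar letter $0$ may be added or removed. A **linear step** is a step in one term, or a replacement
$$u\,l_1v+u\,l_2v\ \longleftrightarrow\ u\,r_1v+u\,r_2v,$$
where $l_1,l_2,r_1,r_2$ have bounded length and $l_1+l_2=r_1+r_2$ as matrices.

We write $A\sim A'$ if $A$ can be turned into $A'$ in $2^{O(n)}$ such moves, through sums of a **bounded number** of words, each of length $O(n)$ on $O(n)$ wires.

The relation $\sim$ preserves the matrix of a sum. It is preserved by adding boundedly many terms to both sides, and by multiplying on either side by a word of length $O(n)$. Writing $-w$ for the word $(-1)w$, we have $w-w\sim0$.

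**Lemma 3.2.** *If $w,w'$ are words and $w\sim w'$, then $2^{-\rho}w\Pi_S\approx2^{-\rho}w'\Pi_S$, where $\rho$ is a constant and $S$ is a set of $\rho$ new wires.*

Appendix A gives the proof.

It remains to cancel the scalar. Amplitude amplification acts on a dilation of a word, so we must compare dilations of equal words. Over $\mathbb C$, two dilations of the same contraction differ, after padding, by unitaries which act trivially when the history is zero; see [2] for a categorical account. The usual argument divides by quantities which need not be invertible in $\mathbb D$. One extra Hadamard gate avoids this.

**Lemma 3.3.** *Let $U,U'$ be unitaries over $\mathbb D$, and let $J_0$ be a set of wires with $\Pi_{J_0}U\Pi_{J_0}=\Pi_{J_0}U'\Pi_{J_0}$. Let $s$ be a new wire and $p=\Pi_{J_0}\pi_s$. There are unitaries $V,W$ over $\mathbb D$ with*
$$H_sU'=V(H_sU)W,\qquad Vp=pV=p,\qquad Wp=pW=p .$$

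*Proof.* Put $E=H_sUp$ and $E'=Z_sH_sU'p$. Then $E^\dagger E=E'^\dagger E'=p$. We have $E^\dagger E'=0$ because $\langle0|HZH|0\rangle=0$, and $pE=pE'$ by hypothesis. Hence $\Delta=E-E'$ satisfies
$$\Delta^\dagger\Delta=2p,\qquad\Delta^\dagger E=p,\qquad\Delta p=\Delta,\qquad p\Delta=0 .$$
It follows that $V_0=1-\Delta\Delta^\dagger$ is a self-adjoint involution with $V_0p=p$ and $V_0E=E'$. So $V=Z_sV_0$ satisfies $Vp=p$ and $VH_sUp=H_sU'p$. Then $W=(VH_sU)^\dagger H_sU'$ satisfies $Wp=p$. Finally, a unitary which fixes the range of $p$ pointwise commutes with $p$. ∎

**Proposition 3.4.** *Fix $j\ge1$ and put $\lambda=2^{-j/2}$. Let $U,U'$ be unitary words with $\lambda U\Pi_S\approx\lambda U'\Pi_S$. Then, for a set $S'$ of $O(n)$ new wires,*
$$(\sqrt2\lambda)\,U\Pi_{S\cup S'}\approx(\sqrt2\lambda)\,U'\Pi_{S\cup S'} .$$
*If $j=1$, only clean steps are needed.*

Appendix B gives the proof. Each application multiplies the size by a constant, which is why the number of terms in a sum has to be bounded.

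## 4 Completeness in linear size

We now connect equal words by sums with boundedly many terms. The first task is to detach the paths of a word one at a time, keeping all the remaining paths in a single short word. Put $\kappa=\frac18$. When $\ell$ is not bounded, $2^{-\ell}$ denotes the word consisting of $\ell$ letters $\frac12$.

**Lemma 4.1.** *Let $w=G_\ell\cdots G_1$ with $\ell=O(n)$. Suppose that $G_t=\frac12\sum_{i=1}^{m_t}P_{t,i}$, where $1\le m_t\le8$ and the $P_{t,i}$ are operators on the wires of $G_t$. List the paths $y=(i_1,\dots,i_\ell)$ lexicographically as $y_1,\dots,y_M$, and put $P_y=P_{\ell,i_\ell}\cdots P_{1,i_1}$. Given a set $S$ of $\ell+1$ new wires, there are words $L_0,\dots,L_M$ of length $O(n)$ with*
$$L_0\approx\kappa\,w\Pi_S,\qquad L_{j-1}\sim L_j+\kappa\,2^{-\ell}P_{y_j}\Pi_S,\qquad L_M\approx0 .$$

Appendix C gives the proof. We call the $L_j$ **ladders** and $S$ their **workspace**. We use ladders four times: to run through the columns of a matrix, to run through its rows, to run through the paths contributing to one entry, and to store the running total.

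**Proposition 4.2.** *Let $w,w'$ be words in $H,T,\mathrm{CNOT},\pi$, of length $O(n)$ on $O(n)$ wires, with the same matrix. Then $\kappa^3w\Pi_S\sim\kappa^3w'\Pi_S$ for a set $S$ of $O(n)$ new wires.*

Appendix D gives the proof.

**Theorem 4.3.** *There are a constant $c$ and a finite set $\mathcal E$ of true equations with the following property. Any two clean circuits of size at most $n$ with the same matrix are connected by an $\mathcal E$-derivation of at most $2^{cn}$ rewrites, in which every circuit is clean and has size at most $cn$. Each equation of $\mathcal E$ denotes an isometry or the adjoint of one.*

*Proof.* Let $C,C':a\to b$ be the circuits, take $U,U'$ and $N$ from Lemma 2.6(1), and put $I=\{a+1,\dots,N\}$. Since the circuits are clean,
$$U(1\otimes|0\cdots0\rangle)=[\![C]\!]\otimes|0\cdots0\rangle=U'(1\otimes|0\cdots0\rangle).$$
So $U\Pi_I$ and $U'\Pi_I$ have the same matrix. Proposition 4.2 and Lemma 3.2 give
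$$2^{-k}U\Pi_{I\cup S}\approx2^{-k}U'\Pi_{I\cup S},$$
where $k$ is an absolute constant and $S$ consists of $O(n)$ new wires.

Apply Proposition 3.4 for $j=2k,2k-1,\dots,1$. This gives $U\Pi_{I\cup S'}\approx U'\Pi_{I\cup S'}$ by clean steps, where $S'$ again consists of $O(n)$ new wires. Lemma 2.6 turns this into a derivation from $C$ to $C'$ with the stated bounds. Every circuit in it has matrix $[\![C]\!]$, and so is clean. ∎

The bound does not depend on this particular choice of equations.

**Corollary 4.4.** *Let $\mathcal R$ be any set of true equations which derives every true equation denoting an isometry or the adjoint of one. Then the bounds of Theorem 4.3 hold for $\mathcal R$-derivations, with a constant depending on $\mathcal R$.*

*Proof.* Fix an $\mathcal R$-derivation of each equation of $\mathcal E$, and substitute it for each use of that equation. ∎

**Corollary 4.5.** *Replace $T$ by all phase gates $\mathrm{diag}(1,e^{i\varphi})$. Then the bounds of Theorem 4.3 hold for the set of true equations of size at most some absolute constant.*

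*Proof.* Work over $\mathbb C$, and replace each finite set of operators by the set of all contractions on a bounded number of wires. Such a contraction is a block of a unitary on one more wire. A unitary on a bounded number of wires is a product of boundedly many one-qubit gates and CNOTs [3]. So every letter has a circuit of bounded size, and Lemmas 2.6, 3.2, 3.3 and 4.1 and Proposition 3.4 keep their proofs.

In Appendix D, expand each nonzero matrix entry $z$ as $\frac12(z+z)$. A detached path then reduces to $b\,|x'\rangle\langle x|$ for a single scalar letter $b$ with $|b|\le\frac18$. By (D.1), the running total has modulus at most $\frac98$. In place of a numeral, store it as $a+a$ with $|a|\le\frac9{16}$. It is updated by the two linear steps
$$a+a+b\ \sim\ a+(a+b)\ \sim\ (a+\tfrac b2)+(a+\tfrac b2),$$
where each bracket is one scalar letter. Nothing else changes. ∎

For the ZX-calculus we use the following result, and measure a diagram by its number of vertices and edges.

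**Theorem 4.6** [18]**.** *The axioms of [18] derive every true equation between ZX-diagrams whose phases are multiples of $\pi/4$.*

**Corollary 4.7.** *Any two such diagrams of size at most $n$ with the same matrix are connected, using those axioms, through diagrams of size $O(n)$.*

*Proof.* Regard circuits as ZX-diagrams, generator by generator. By Theorem 4.6, any fixed finite set of true equations can be used at a bounded additive cost in size.

Unfuse the spiders to have degree at most three. Each diagram now consists of $O(n)$ pieces from a finite list, including cups and caps. By Lemma 2.4(4), we may replace each piece by a circuit together with boundedly many copies of the scalar $2$. Equalise the numbers of these scalars using $1=2\cdot\frac12$.

This leaves two circuits of size $O(n)$ with the same matrix, which need not be clean. Take $U,U'$ from Lemma 2.6(1), and let $I$ and $O$ be the initialised and released wires. The words $\Pi_OU\Pi_I$ and $\Pi_OU'\Pi_I$ have the same matrix. Proposition 4.2, Lemma 3.2 and Lemma 2.6(2) connect the two circuits in the presence of a constant scalar $2^{-k}$. Introduce and remove that scalar using $1=2^k\cdot2^{-k}$. ∎

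## 5 Conclusion

Our derivations use $O(n)$ clean ancillae, and they use the equations for release as well as those for initialisation. For arbitrary phases, equations on boundedly many qubits are incomplete without ancillae [10]. For Clifford+T circuits, we do not know whether polynomial size is possible using equations between ancilla-free circuits alone.

Linear size is optimal up to the constant, since a derivation contains its endpoints. The constant obtained here is very large, mostly because Proposition 3.4 is iterated. One could look for a direct derivation with a practical constant, or ask whether size $(1+o(1))n$ is possible.

The length of derivations is less well understood. It would be useful to compare circuit rewriting with standard propositional proof systems, and to find classes of equivalences whose derivations are both small and short.

## A Proof of Lemma 3.2

**Lemma 3.2.** *If $w,w'$ are words and $w\sim w'$, then $2^{-\rho}w\Pi_S\approx2^{-\rho}w'\Pi_S$, where $\rho$ is a constant and $S$ is a set of $\rho$ new wires.*

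*Proof.* Choose $\rho$ so that no sum in the derivation has more than $2^\rho$ terms. Call the basis states of $S$ slots. Give each term a slot when it is created, and fill unused slots with the word $0$. If slot $i$ holds $w_i$, encode the sum as
$$\Pi_S\,H^{\otimes\rho}\Big(\prod_i\Lambda_i(w_i)\Big)H^{\otimes\rho}\,\Pi_S,$$
where $\Lambda_i$ is applied letter by letter. This word has length $O(n)$, and letters belonging to different slots commute.

The map $\Lambda_i$ preserves products and the identity, so a step in $w_i$ gives a step in the encoding. Terms containing $0$ are created and removed by the steps $0=0g$ and $0=g0$.

Consider a linear step on the terms $ul_1v$ and $ul_2v$, in slots $i$ and $i'$. Put $I=\{i,i'\}$. By commuting letters and using $\Lambda_i(g)\Lambda_{i'}(g)=\Lambda_I(g)$, bring these two slots into the form
$$\Lambda_I(u)\,\Lambda_i(l_1)\Lambda_{i'}(l_2)\,\Lambda_I(v).$$
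Let $\tau$ be the unitary on $S$ exchanging the basis states $i$ and $i'$, and let $Q=\frac12(1+\tau)$. The operator $Q$ is absorbed by $H^{\otimes\rho}\Pi_S$ on its right and by $\Pi_SH^{\otimes\rho}$ on its left. It commutes with every letter $\Lambda_I(g)$ and with the letters of the other slots.

We may therefore create a copy of $Q$ at each end and move the copies inwards, forming the bounded subword
$$Q\,\Lambda_i(l_1)\Lambda_{i'}(l_2)\,Q .$$
Its matrix is $Qp_I\otimes\frac12(l_1+l_2)+(1-p_I)\otimes1$, which depends only on $l_1+l_2$. Replace $l_1,l_2$ by $r_1,r_2$ in one step, and undo the preparation.

Finally, suppose that slot $i$ holds $w$ and all other slots hold $0$. The other slots multiply to the projector $p_i$. The steps $\Lambda_i(g)p_i=p_i\,g$ remove the controls from $w$, and $\Pi_SH^{\otimes\rho}p_iH^{\otimes\rho}\Pi_S=2^{-\rho}\Pi_S$. So the encoding reduces to $2^{-\rho}w\Pi_S$. The same holds for $w'$. ∎

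## B Proof of Proposition 3.4

**Proposition 3.4.** *Fix $j\ge1$ and put $\lambda=2^{-j/2}$. Let $U,U'$ be unitary words with $\lambda U\Pi_S\approx\lambda U'\Pi_S$. Then $(\sqrt2\lambda)U\Pi_{S\cup S'}\approx(\sqrt2\lambda)U'\Pi_{S\cup S'}$ for a set $S'$ of $O(n)$ new wires. If $j=1$, only clean steps are needed.*

We attach a word $F(w)$ to every word $w$ of the given derivation. We show that each step from $w$ to $w'$ gives $F(w)\approx F(w')$, and then simplify the two ends.

### B.1 The amplified word

Fix a dilation $\hat g$ of each operator in the derivation. Take $\hat g=g$ when $g$ is unitary. For $\hat\pi$ take a CNOT whose target is the history wire.

Add $m=O(n)$ history wires $h_1,\dots,h_m$, and reserve one of them, called $s$. Give each occurrence of a letter its own history wires, different from $s$, for as long as that occurrence survives. The letters created by a step receive wires which were unused just before the step. Let $\hat w$ be the resulting unitary word, and put $D_w=H_s\hat w$.

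Add further wires $c_0,\dots,c_m$. Let $K_i$ be the involution which flips $c_i$ when $c_{i-1}=1$ and $h_i=0$. Write $\Pi_h$ for the projectors on all history wires, and $\Pi_c$ for those on $c_1,\dots,c_m$. Define
$$K=K_m\cdots K_1,\qquad R=\Pi_c\,K^\dagger Z_{c_m}K\,\Pi_c .$$
Apart from the projectors, $R$ changes the sign exactly when $c_0=1$ and the whole history is zero.

Put $\mu=\lambda/\sqrt2$. We choose bounded words $\alpha,\beta$ on $c_0$ such that
$$\beta\ \mathrm{diag}(\mu,\,4\mu^3-3\mu)\ \alpha=2\mu\,\pi_{c_0}.\tag{B.1}$$

- If $j=1$, then $\mu=\frac12$. Take $\alpha=X\pi$ and $\beta=\pi(-X)$.
- If $j\ge2$, take $\alpha=\big(\tfrac12|0\rangle+\tfrac{1+i\sqrt2}2|1\rangle\big)\langle0|$ and $\beta=\alpha^\dagger\,\mathrm{diag}(12\mu^2-1,\,-1)$.

In the second case, $\alpha$ is a unitary over $\mathbb D$ times $\pi$. Also $\mu^2\le\frac18$, so $12\mu^2-1$ is a dyadic rational in $[-1,1]$. Hence $\alpha$ and $\beta$ are operators by Lemma 2.4. Equation (B.1) holds because
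$$\tfrac14(12\mu^2-1)\mu-\tfrac34(4\mu^3-3\mu)=2\mu .$$

The amplified word, of length $O(n)$, is
$$F(w)=\beta\,\Pi_h\,D_w\,R\,D_w^\dagger\,R\,D_w\,\Pi_h\,\alpha\,\Pi_S .$$

### B.2 Simulating a step

Let $w=ulv$ and $w'=urv$ be consecutive words. Let $J$ consist of $s$ and the history wires of $l$ and $r$. This is a bounded set. Put $p=\Pi_J$.

Call a unitary letter $g$ **positive** if $g(1-p)=(1-p)g=1-p$, and **negative** if $gp=pg=p$. Positive letters commute with negative letters. A unitary letter $g$ commuting with $p$ is the product of
$$g^+=pg+(1-p)\qquad\text{and}\qquad g^-=p+(1-p)g,$$
which are positive and negative respectively, and act on boundedly many wires. A word $Y$ of such letters therefore satisfies $Y\approx Y^+Y^-\approx Y^-Y^+$, where the signs are applied letter by letter.

**The dilations differ by negative words.** Lemma 3.3, applied to $\hat l$ and $\hat r$, gives negative letters $V,W$ with $H_s\hat r=VH_s\hat lW$. Up to renaming wires there are finitely many steps, so finitely many operators $V,W$ arise. The words $\hat u,\hat v$ do not touch $J$. Hence $\hat uV\approx V'\hat u$ and $W\hat v\approx\hat vW'$, where
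$$V'=\hat u^-\,V\,(\hat u^-)^\dagger,\qquad W'=(\hat v^-)^\dagger\,W\,\hat v^- .$$
These are words of $O(n)$ negative letters, none of which touches a wire $c_i$. We obtain
$$D_{w'}\approx V'D_wW'.\tag{B.2}$$
Only steps between unitary words were used, so the adjoint relation also holds.

**The reflection can be made positive.** Let $K_i'$ be $K_i$ with the further condition that all wires of $J\cap\{h_1,\dots,h_i\}$ are zero. Then $K_1'=K_1$, and
$$K_{i+1}K_i'\pi_{c_i}=K_{i+1}'K_i'\pi_{c_i},\qquad Z_{c_m}K_m'\pi_{c_m}=Z_{c_m}^+K_m'\pi_{c_m}.$$
Both identities hold because, after $K_i'\pi_{c_i}$, the value $c_i=1$ implies the further condition.

The letter $\pi_{c_i}$ can be brought next to $K_i$, since $K_1,\dots,K_{i-1}$ do not touch $c_i$. Thus we can add the primes in increasing order, replace $Z_{c_m}$ by $Z_{c_m}^+$, and remove the primes in decreasing order.

Each $K_i$ commutes with $p$. Split $K$ and $K^\dagger$ into positive and negative parts. The negative parts pass the positive letters and cancel, leaving
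$$R\approx\Pi_c\,(K^+)^\dagger Z_{c_m}^+K^+\,\Pi_c .$$
Every letter on the right commutes with every letter of $V'$ and $W'$. Therefore
$$V'^\dagger RV'\approx R,\qquad W'RW'^\dagger\approx R.\tag{B.3}$$

**The negative words disappear.** By (B.2),
$$F(w')\approx\beta\,\Pi_hV'\,D_w\,(W'RW'^\dagger)\,D_w^\dagger\,(V'^\dagger RV')\,D_w\,W'\Pi_h\,\alpha\,\Pi_S .$$
The two brackets reduce by (B.3). The word $\Pi_h$ contains $p$, so it absorbs the outer $V'$ and $W'$ one letter at a time. Hence $F(w')\approx F(w)$. This took polynomially many steps, all of them clean.

### B.3 The two ends

Let $w=\lambda U\Pi_S$. Then $D_w=AUY$, where $A=H_s\hat\lambda$, and $Y$ is a product of CNOTs from the wires of $S$ to history wires. Now let $J$ be the bounded set of history wires on which $A$ acts, and put $p=\Pi_J$. Then $pAp=\mu p$, and
$$F(w)=\beta\,\Pi_h\,AUY\,R\,Y^\dagger\,(U^\dagger A^\dagger RAU)\,Y\,\Pi_h\,\alpha\,\Pi_S .$$
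Neither $A$ nor $R$ touches the original wires, so $U$ cancels inside the bracket. Move $\Pi_S$ to the left as far as the remaining $U$. On the way it deletes all three blocks of CNOTs, whose controls are zero. This gives
$$F(w)\approx U\Pi_S\cdot\beta\,\Pi_h\,A\,R\,A^\dagger R\,A\,\Pi_h\,\alpha .$$

Next, for each $h_i\notin J$, move the right-hand $\pi_{h_i}$ to the left. Each time it meets $K_i$, it changes that letter into the CNOT from $c_{i-1}$ to $c_i$. Continue to call the resulting letters $K_i$.

Let $\Theta_i$ change the sign when $c_i=1$ and all wires of $J\cap\{h_{i+1},\dots,h_m\}$ are zero. Then
$$\Theta_m=Z_{c_m},\qquad K_i\Theta_iK_i\,\pi_{c_i}=\Theta_{i-1}\pi_{c_i},\qquad\Theta_0=1-2|1\rangle\langle1|_{c_0}\,p .$$
So each copy of $R$ collapses from the inside to $\Theta_0\Pi_c$. Apart from $U\Pi_S$ and projectors on the other new wires, what remains is the bounded word
$$\beta\,p\,A\,\Theta_0\,A^\dagger\,\Theta_0\,A\,p\,\alpha .\tag{B.4}$$
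For $c_0=0$, the part between $\beta$ and $\alpha$ has matrix $pAp=\mu p$. For $c_0=1$ it has matrix
$$pA(1-2p)A^\dagger(1-2p)Ap=(4\mu^3-3\mu)p .$$
By (B.1), one step replaces (B.4) by $2\mu\,p\,\pi_{c_0}$. Since $2\mu=\sqrt2\lambda$, we have $F(w)\approx(\sqrt2\lambda)U\Pi_{S\cup S'}$, where $S'$ consists of all wires $h_i$ and $c_i$. The argument works for any allocation of history wires, so it also applies to $\lambda U'\Pi_S$.

Every step before the replacement of (B.4) was clean. If $j=1$, then after exchanging disjoint letters, (B.4) has the form $qBq$, where $q=p\pi_{c_0}$ and $B$ is a unitary word. Its matrix is $q$, which forces $Bq=q$. So this replacement too can be made by clean steps. ∎

## C Proof of Lemma 4.1

**Lemma 4.1** (abbreviated)**.** *For $w=G_\ell\cdots G_1$ with $G_t=\frac12\sum_{i\le m_t}P_{t,i}$ and $m_t\le8$, there are words $L_j$ of length $O(n)$ with $L_0\approx\kappa w\Pi_S$, $L_{j-1}\sim L_j+\kappa2^{-\ell}P_{y_j}\Pi_S$ and $L_M\approx0$.*

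*Proof.* Let $S=\{f_0,\dots,f_\ell\}$. On the wires $(f_{t-1},f_t)$, let $B_t$ be the unitary which fixes $|00\rangle$ and $|11\rangle$ and sends
$$|10\rangle\mapsto\frac{|10\rangle+|01\rangle}{\sqrt2},\qquad|01\rangle\mapsto\frac{|10\rangle-|01\rangle}{\sqrt2}.$$
On these two wires and the wires of $G_t$, define
$$Q_{t,i}=|00\rangle\langle00|\otimes G_t+|01\rangle\langle01|\otimes P_{t,i}+|10\rangle\langle10|\otimes\kappa\sum_{i'>i}P_{t,i'} .$$
The last block is an average of eight operators, some of them zero. So $Q_{t,i}$ is an operator by Lemma 2.4. For a word $x$, put
$$N_{t,i}[x]=\pi_{f_t}\,B_t\;x\;Q_{t,i}\,B_t\,\pi_{f_t}.$$

Write $\delta_t(d,e)$ for the letter $\mathrm{diag}(d,e)$ on $f_t$. Evaluating on $f_{t-1}=0$ and on $f_{t-1}=1$ shows that $N_{t,i}[\delta_t(d,e)]$ has matrix
$$\pi_{f_t}\Big(|0\rangle\langle0|_{f_{t-1}}\otimes d\,G_t+|1\rangle\langle1|_{f_{t-1}}\otimes\tfrac12\Big(e\,P_{t,i}+d\,\kappa\sum_{i'>i}P_{t,i'}\Big)\Big).$$
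The following are therefore steps:
$$
\begin{aligned}
\text{(down)}&& G_t\,\delta_{t-1}(1,\kappa)\,\pi_{f_t}&=N_{t,1}[\delta_t(1,\kappa)],\\
\text{(next)}&& N_{t,i}[\delta_t(1,0)]&=N_{t,i+1}[\delta_t(1,\kappa)]\qquad(i<m_t),\\
\text{(up)}&& N_{t,m_t}[\delta_t(1,0)]&=G_t\,\delta_{t-1}(1,0)\,\pi_{f_t},\\
\text{(leaf)}&& N_{t,i}[\delta_t(0,1)]&=\tfrac12\,P_{t,i}\,\delta_{t-1}(0,1)\,\pi_{f_t}.
\end{aligned}
$$

For a partial path $(i_1,\dots,i_t)$ and $e\in\{0,\kappa\}$, let $L(i_1,\dots,i_t;e)$ be the word
$$G_\ell\cdots G_{t+1}\ \pi_{f_{t+1}}\cdots\pi_{f_\ell}\ |0\rangle\langle1|_{f_0}\ N_{1,i_1}\big[\cdots N_{t,i_t}[\delta_t(1,e)]\cdots\big]\ |1\rangle\langle0|_{f_0}.$$
It has length $O(\ell)$. The letters between $G_{t+1}$ and $\delta_t$ act only on $S$, and no other letter touches the wire of $\pi_{f_{t+1}}$. So both $G_{t+1}$ and $\pi_{f_{t+1}}$ can be moved next to $\delta_t$. For a partial path $z$ of length $t-1$, the first three steps give
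$$L(z;\kappa)\approx L(z,1;\kappa),\qquad L(z,i;0)\approx L(z,i+1;\kappa),\qquad L(z,m_t;0)\approx L(z;0).$$
These are the moves of a depth-first traversal of the tree of paths.

Put $L_0=L(\emptyset;\kappa)$ and $L_j=L(y_j;0)$. The traversal gives $L_{j-1}\approx L(y_j;\kappa)$ and $L_M\approx L(\emptyset;0)$. Since $|0\rangle\langle1|\,\mathrm{diag}(1,e)\,|1\rangle\langle0|=e\pi$, we have $L_0\approx\kappa w\Pi_S$ and $L_M\approx0$.

Finally, split $L(y_j;\kappa)$ into two terms by the linear step
$$\delta_\ell(1,\kappa)+0=\delta_\ell(1,0)+\kappa\,\delta_\ell(0,1).$$
The first term is $L_j$. In the second, apply (leaf) for $t=\ell,\dots,1$, each time moving the scalars, $P_{t,i_t}$ and $\pi_{f_t}$ to the left, out of the remaining brackets. The result is $\kappa2^{-\ell}P_{y_j}\Pi_S$. ∎

## D Proof of Proposition 4.2

**Proposition 4.2.** *Let $w,w'$ be words in $H,T,\mathrm{CNOT},\pi$, of length $O(n)$ on $O(n)$ wires, with the same matrix. Then $\kappa^3w\Pi_S\sim\kappa^3w'\Pi_S$ for a set $S$ of $O(n)$ new wires.*

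Let $N$ be the number of wires. Pad $w$ and $w'$ with scalar letters $1$ to a common length $\ell$.

We use four disjoint workspaces $S_1,\dots,S_4$, with union $S$. For each $k$, every term below contains either one ladder with workspace $S_k$ or the word $\Pi_{S_k}$, and nothing else touches $S_k$. The words $\Pi_{S_k}$ can thus be moved freely within a term, and we omit them from the notation.

For $x,x'\in\{0,1\}^N$, the symbol $|x'\rangle\langle x|$ denotes the word with one matrix unit on each wire. We put $E_x=|x\rangle\langle x|$ and $\varepsilon=\kappa\,2^{-\ell}$.

### D.1 Numerals

Apply Lemma 4.1, with workspace $S_1$, to the word of $\ell$ scalar letters $1=\frac12(1+1)$. There are $2^\ell$ paths, each contributing $\varepsilon$.

Let $[0]$ be the empty sum. For $1\le\nu\le2^\ell$, let $[\nu]$ be the ladder with index $2^\ell-\nu$. For larger $\nu=q2^\ell+r$ with $0\le r<2^\ell$, let $[\nu]$ be the sum of $[r]$ and $q$ copies of $[2^\ell]$. Put $[-\nu]=-[\nu]$.

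For $\nu=O(2^\ell)$ these sums have boundedly many terms. Lemma 4.1 gives $[\nu]+\varepsilon\sim[\nu+1]$ when $\nu\ge0$. Subtracting $\varepsilon$ and negating give $[\nu]\pm\varepsilon\sim[\nu\pm1]$ throughout this range.

Each $z\in\mathbb Z[\omega]$ is uniquely $\sum_{i=0}^3\nu_i\omega^i$ with integers $\nu_i$. Put $[z]=\sum_i\omega^i[\nu_i]$. As long as the coordinates $\nu_i$ are $O(2^\ell)$, we have
$$[z]+\omega^k\varepsilon\sim[z+\omega^k]\qquad\text{for every }k.$$

### D.2 One matrix entry

Fix $x,x'$. Every letter of $w$ has at most four nonzero entries. Each entry is half the sum of two powers of $\omega$, since $1/\sqrt2=\frac12(\omega+\omega^{-1})$. So Lemma 4.1 applies to $w$, with workspace $S_2$ and with every $P_{t,i}$ of the form $\omega^k|u\rangle\langle v|$. Let $L_j$ be these ladders.

For a path $y$, the number $\langle x'|P_y|x\rangle$ is zero or a power of $\omega$, and
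$$E_{x'}P_yE_x\approx\langle x'|P_y|x\rangle\ |x'\rangle\langle x| .$$
To see this, absorb the letters one at a time from the right. At each stage the absorbed part is a single scalar letter times one matrix unit per wire, and the next letter meets at most two of these matrix units.

Put $z_j=\sum_{i\le j}\langle x'|P_{y_i}|x\rangle$. Taking matrix entries in Lemma 4.1 gives
$$\kappa\langle x'|w|x\rangle=\langle x',0\cdots0|L_j|x,0\cdots0\rangle+\kappa\,2^{-\ell}z_j.\tag{D.1}$$
By Lemma 2.4(3), $|\sigma(z_j)|\le9\cdot2^\ell$ for each of the four automorphisms $\sigma$ of $\mathbb Q(\omega)$. The coordinates of $z_j$ are $\nu_i=\frac14\sum_\sigma\sigma(\omega^{-i}z_j)$, so they obey the same bound. Hence $[z_j]$ has at most $40$ terms.

We can now detach the $j$th path, evaluate it, and add it to the numeral:
$$E_{x'}L_{j-1}E_x+[z_{j-1}]\,|x'\rangle\langle x|\ \sim\ E_{x'}L_jE_x+[z_j]\,|x'\rangle\langle x| .$$
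There are at most $8^\ell$ such relations, with common constants. Chaining them gives
$$\kappa\,E_{x'}wE_x\sim\big[\,2^\ell\langle x'|w|x\rangle\,\big]\ |x'\rangle\langle x| .$$
The same argument applies to $w'$, and the right-hand side is the same sum. Therefore, for all $x,x'$,
$$\kappa\,E_{x'}(w'-w)E_x\sim0.\tag{D.2}$$

### D.3 All entries

Apply Lemma 4.1 to the word with one identity letter on each of the $N$ wires, expanded as
$$1=\tfrac12\big(|0\rangle\langle0|+|0\rangle\langle0|+|1\rangle\langle1|+|1\rangle\langle1|\big).$$
Call the ladders $I_0,\dots,I_{4^N}$. Each path contributes $\kappa2^{-N}E_x$ for some $x$.

Fix $x'$ and put $A=\kappa E_{x'}(w'-w)$, a sum of two words. With workspace $S_3$, relation (D.2) gives
$$AI_{j-1}\sim AI_j+\kappa2^{-N}AE_x\sim AI_j .$$
Chaining over $j$ gives $\kappa A\sim AI_0\sim AI_{4^N}\sim0$. Thus $E_{x'}\,\kappa^2(w'-w)\sim0$ for every $x'$.

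Repeat this with workspace $S_4$, multiplying $\kappa^2(w'-w)$ by the ladders on the left. We obtain $\kappa^3(w'-w)\sim0$. The three nested traversals take $2^{O(n)}$ steps, and each holds only boundedly many terms at a time. Finally,
$$\kappa^3w\ \sim\ \kappa^3w+\kappa^3(w'-w)\ \sim\ \kappa^3w' .$$
Restoring the omitted projectors gives the proposition. ∎
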